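\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{indentfirst}
\usepackage{cite}

\allowdisplaybreaks
\begin{document}
\title{Dissociation of Large-$p_{\rm T}$ Charmonia by Color Exchange\\
at All Energies and Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \vspace{-1.5cm}

\begin{abstract}
A light hadron can break a fast charmonium by exchanging color with it.
Cross sections for this mechanism have been computed with an
instantaneous potential up to $\sqrt s=11$ GeV, and were expected to
decrease at higher energies. We put the mechanism in Lorentz-invariant
form and isolate its energy dependence exactly, to first order in the
exchange and for arbitrary hadron structure. The $\pi+J/\psi$ cross
section never exceeds its high-energy limit $\sigma_\infty$, and never
drops more than 10\% below an earlier value. We prove that the $J/\psi$
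dissociation rate in a gas of physical pions of density $n$ increases
strictly at all momenta above 3.1 GeV/$c$ and tends to $n\sigma_\infty$.
For massless pions the thermal average is obtained in closed form, and
the rates of $J/\psi$, $\chi_c$, and $\psi'$ increase at all momenta. In
this case at most 31\% of the limiting $J/\psi$ optical depth is gained
between 10 GeV/$c$ and 18 GeV/$c$. The instantaneous formula used so far
is shown to diverge at high energy.
\end{abstract}

\vspace{0.5cm}
\leftline{\bf 1. Introduction}
\vspace{0.5cm}

The breakup of a charmonium by a light meson cannot be measured directly,
and several approaches have been developed to calculate it. In the
short-distance approach \cite{Peskin,KS,AGGA} a compact quarkonium
absorbs a gluon of the hadron. The cross section is tiny near threshold
and grows with the center-of-mass energy $\sqrt s$. The approach rests on
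a multipole expansion and on a Coulombic bound state.

The meson-exchange approach \cite{MM,LK} and the quark-interchange
approach \cite{MBQ,BSWX} treat reactions with two mesons in the final
state. Reactions of this type are also used in recent transport
calculations \cite{SZAB}. They matter near threshold, whereas a
charmonium with a transverse momentum $p_T$ of tens of GeV/$c$ meets
thermal pions well above threshold.

For such charmonia Ji, Xu, and Weber \cite{JXW} proposed that one action
of the quark potential turns the two mesons into two quarks and two
antiquarks, which then hadronize. They computed cross sections up to
$\sqrt s=11$ GeV and found dissociation rates that grow with momentum in
the range examined. They also argued that the cross section passes
through a maximum and then decreases. Their fits, which they restrict to
the computed range, fall to 1\% of the peak between about 20 GeV and 52
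GeV. Pan, Shi, Xu, and Weber \cite{PSXW} corrected the pion results, added
$\rho$, $K$, and $K^*$ mesons, and kept the same potential and form of
fit. Both studies are numerical and use one set of wave functions. What
happens at higher energies, and does the growth of the rate depend on the
choice of the model?

Parts of the answer are suggested by other work. Two-gluon exchange gives
a constant total cross section at infinite energy \cite{LN,GS}. This has
been applied to charmonia \cite{DH} and underlies the dipole model
\cite{HIKT}. For a quarkonium hit by partons in a quark-gluon plasma,
Song, Park, Lee, and Wong \cite{SPLW} derived a constant limit with a
Coulombic wave function and found numerically that the width grows with
velocity. The decomposition into transverse and longitudinal structure
functions that we use is standard for photon exchange \cite{BGMS}. What
we add is control of the whole range between threshold and the limit, by
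inequalities that hold for all structure functions.

The question bears on Pb-Pb collisions, where the prompt-$J/\psi$ nuclear
modification factor has been measured up to 40--50 GeV/$c$ and rises
slowly at the largest $p_T$ \cite{ATLAS,CMS}. A falling cross section
would eventually produce a falling rate, and could contribute to such a
rise. We prove that the present mechanism does not behave in this way.
Its cross section saturates, and the $J/\psi$ rate keeps increasing
towards a finite limit. The proof allows any wave functions, any exchange
potential, and any final-state interaction within each of the two
produced systems. No multipole expansion and no fragmentation functions
are needed.

In Section 2 we derive formulas for the cross section, the dissociation
rate, and the slope of the rate. In Section 3 we state and prove the
results and compare them with Ref.~\cite{JXW}. A summary is given in
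Section 4.

\vspace{0.5cm}
\leftline{\bf 2. Formulas}
\vspace{0.5cm}

Let $A$ be a light hadron of mass $m$, and $B$ a charmonium of mass $M$.
Both are unpolarized. One color exchange gives $A+B\to X+Y$, where $X$
and $Y$ are color octets and $Y$ contains the $c\bar c$ pair. As in
Ref.~\cite{JXW}, the final constituents are assumed to hadronize into
states with open charm. The sum over $X$ and $Y$ is then the dissociation
cross section. We take the transition amplitude
\begin{equation}
{\cal M}_{\rm fi}=V(Q^2)\,\langle X|J^a_\mu(0)|A\rangle
\langle Y|J^{a\mu}(0)|B\rangle ,
\label{amp}
\end{equation}
where $J^a_\mu$ is a conserved color current, $q=P_Y-P_B=P_A-P_X$, and
$Q^2=-q^2$. The real function $V$ is arbitrary, and equals
$4\pi\alpha_s/Q^2$ for a perturbative gluon. For slow constituents and
plane-wave final states, the time components of the currents give the
central part of the amplitude in Ref.~\cite{JXW}, with $V$ the Fourier
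transform of the central potential. The space components give the
magnetic interactions.

Since $A$ and $B$ are bound, the final masses satisfy
\begin{equation}
M_X\ge m_0>m,\qquad M_Y\ge M_0>M .
\label{gap}
\end{equation}
Equations (\ref{amp}) and (\ref{gap}), together with the finiteness of
$\sigma_\infty$ defined below, are our assumptions on the reaction. They
imply $Q^2>0$, because a timelike or lightlike $q$ would require either
$M_X\le m$ or $M_Y\le M$.

For $H=A,B$ put $q_A=-q$, $q_B=q$, $m_A=m$, $m_B=M$, and
\begin{equation}
\nu_H=P_H\cdot q_H=\frac{\Delta_H+Q^2}{2},\qquad
v_H=\frac{\nu_H}{\sqrt{\nu_H^2+m_H^2Q^2}},
\end{equation}
where $\Delta_A=M_X^2-m^2$ and $\Delta_B=M_Y^2-M^2$. From
$\nu_H^2\ge\Delta_HQ^2$ we get
\begin{equation}
v_A\ge\bar v_A\equiv\sqrt{1-m^2/m_0^2},\qquad
v_B\ge\bar v_B\equiv\sqrt{1-M^2/M_0^2}.
\label{vbar}
\end{equation}
Let $\tilde g^{\mu\nu}=g^{\mu\nu}-q^\mu q^\nu/q^2$. The vector
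$\tilde g^{\mu\nu}P_{H\nu}$ is timelike and has the length
$\nu_H/(v_HQ)$. Denote its unit vector by $e_H$. Current conservation and
parity give for the spin-averaged tensors
\begin{align}
W_H^{\mu\nu}&=\frac1{4\pi}\sum_{a,n}(2\pi)^4\delta^4(P_H+q_H-P_n)
\langle H|J^{a\mu}|n\rangle\langle n|J^{a\nu}|H\rangle \nonumber\\
&=\frac{\nu_HF_2^H}{v_H^2Q^2}\left(e_H^\mu e_H^\nu
-t_H\tilde g^{\mu\nu}\right).
\end{align}
Here $F_2^H(\nu_H,Q^2)\ge0$ is the usual structure function of the color
current, and $t_H$ is the transverse fraction of the response. The
transverse and longitudinal responses are proportional to $t_H$ and
$1-t_H$. Both are nonnegative, so $0\le t_H\le1$. The wave function of
$H$ and the interactions within the final system enter only through
$F_2^H$ and $t_H$.

Define $w=P_A\cdot P_B=(s-m^2-M^2)/2$ and ${\cal F}=\sqrt{w^2-m^2M^2}$.
The color sum gives a factor $1/8$, and
$d^4q=\pi\,dQ^2d\nu_Ad\nu_B/{\cal F}$ after the azimuthal integration.
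Hence
\begin{equation}
\sigma=\frac1{4{\cal F}}\int\frac{d^4q}{(2\pi)^4}V^2\frac{(4\pi)^2}{8}
W_A^{\mu\nu}W_{B\mu\nu}
=\frac1{32\pi{\cal F}^2}\int dQ^2d\nu_Ad\nu_B\,V^2\,
W_A^{\mu\nu}W_{B\mu\nu}.
\label{sig0}
\end{equation}
We use the abbreviations
\begin{gather}
\kappa=v_Av_B,\qquad \Sigma=v_A+v_B,\qquad
\epsilon^2=(1-v_A^2)(1-v_B^2)=(1+\kappa)^2-\Sigma^2,\nonumber\\
w_0=\frac{\nu_A\nu_B}{Q^2},\qquad z=\frac{\kappa w}{w_0},\qquad
1+\beta=(1-t_A)(1-t_B)+2t_At_B .
\label{abbr}
\end{gather}
Note that $|\beta|\le1$ and $\kappa+\epsilon\le1$. Direct substitution
gives $e_A\cdot e_B=z-\kappa$,
${\cal F}^2=(w_0/\kappa)^2(z^2-\epsilon^2)$, and
\begin{equation}
(e_A^\mu e_A^\nu-t_A\tilde g^{\mu\nu})
(e_{B\mu}e_{B\nu}-t_B\tilde g_{\mu\nu})=(z-\kappa)^2+\beta .
\end{equation}
The only restriction on two future-pointing unit timelike vectors is
$e_A\cdot e_B\ge1$. The channel $(Q^2,\nu_A,\nu_B)$ is therefore open for
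$z\ge z_t=1+\kappa$, that is, for $w\ge w_t=w_0(1+1/\kappa)$. Equation
(\ref{sig0}) becomes
\begin{equation}
\sigma(s)=\int K\,d\mu,\qquad
K(z)=\frac{(z-\kappa)^2+\beta}{z^2-\epsilon^2}\,\theta(z-z_t),
\label{sig}
\end{equation}
\begin{equation}
d\mu=\frac{V^2(Q^2)}{32\pi}\frac{F_2^A}{\nu_A}\frac{F_2^B}{\nu_B}\,
dQ^2d\nu_Ad\nu_B .
\end{equation}
The measure $\mu$ is positive and independent of $s$. All the energy
dependence resides in the kernel $K$.

We denote the total weight by $\sigma_\infty=\int d\mu$. For a meson made
of a valence quark and antiquark, completeness of the final states gives
$\int d\nu F_2^H/\nu=\frac83[1-G_H(Q)]$, where
$G_H=\langle e^{i\vec Q\cdot\vec r}\rangle$ and $\vec r$ is the
quark-antiquark separation. In that case $\sigma_\infty$ is the known
two-gluon-exchange expression \cite{LN,GS},
\begin{equation}
\sigma_\infty=\frac2{9\pi}\int_0^\infty dQ^2\,V^2(1-G_A)(1-G_B).
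\label{sinf}
\end{equation}
We use Eq.~(\ref{sinf}) only for an example and for the comparison with
Ref.~\cite{JXW}.

Now let the charmonium move with momentum $p=M\sinh y$ and energy
$E=M\cosh y$ through a gas of hadrons $A$. The gas has the degeneracy
$d_A$, the density $n$, and an isotropic distribution $f(\omega)$, where
$\omega$ is the hadron energy. We assume that $f$ is positive and
decreasing with an exponential tail, as any thermal distribution is. With
$u={\cal F}/w$ and $g(w)=u\sigma$, the dissociation rate is
\begin{equation}
\Gamma=d_A\int\frac{d^3k}{(2\pi)^3}f(\omega)\frac{w}{E\omega}\,g(w).
\label{rate}
\end{equation}
Write $w=mM\cosh\eta$, so that $u=\tanh\eta$. In the charmonium rest
frame the angular integration runs over gas-frame energies between
\begin{equation}
\omega_\pm=\frac{wE\pm{\cal F}p}{M^2}=m\cosh(\eta\pm y).
\end{equation}
With $\Phi(\omega)=\int_\omega^\infty f(\omega')d\omega'$ and
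$\Phi_\pm=\Phi(\omega_\pm)$ we obtain
\begin{equation}
\Gamma=\frac{d_A}{4\pi^2Ep}\int_{mM}^\infty dw\,w\,g\,(\Phi_--\Phi_+)
=\frac{d_Am^2}{4\pi^2\sinh2y}\int_0^\infty d\eta\,\sinh2\eta\;g\,
(\Phi_--\Phi_+).
\label{rate2}
\end{equation}

To find the slope of the rate, first let $g$ be a unit step at $\eta$.
Since $\partial_y(\Phi_--\Phi_+)=-\partial_\eta(\Phi_-+\Phi_+)$, an
integration by parts gives
\begin{align}
&\sinh^22y\;\partial_y\left[\frac1{\sinh2y}\int_\eta^\infty d\eta'
\sinh2\eta'\,(\Phi_--\Phi_+)\right]\nonumber\\
&\quad=\sinh2y\sinh2\eta\,(\Phi_-+\Phi_+)
-2\int_{\eta-y}^{\eta+y}d\rho\,\sinh2\rho\;\Phi(m\cosh\rho).
\end{align}
Any $g$ of bounded variation is a superposition of steps. Using
$\omega_+^2-\omega_-^2=m^2\sinh2y\sinh2\eta$, we arrive at
\begin{equation}
\frac{d\Gamma}{dy}=\frac{d_A}{4\pi^2\sinh^22y}\int\Lambda\,dg,\qquad
\Lambda=(\omega_+^2-\omega_-^2)(\Phi_-+\Phi_+)
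-2\int_{\omega_-^2}^{\omega_+^2}\Phi\,d\omega^2 .
\label{slope}
\end{equation}
The formula extends to $m=0$ by continuity. The quantity $\Lambda/2$ is
the error of the trapezoidal rule for $\Phi$ as a function of $\omega^2$.
This function is strictly convex, because its derivative $-f/(2\omega)$
increases. Thus $\Lambda>0$, and a nondecreasing $g$ gives a
nondecreasing rate.

\vspace{0.5cm}
\leftline{\bf 3. Results and discussions}
\vspace{0.5cm}

Whenever numbers are quoted we use vacuum masses, with $m=0.140$ GeV for
a physical pion. For the thresholds we take $m_0=0.64$ GeV, twice the
light-quark mass of Ref.~\cite{JXW}, and $M_0=2m_D=3.730$ GeV. Higher
thresholds only strengthen the inequalities. The general statements also
hold with temperature-dependent masses, provided that $\bar v_A$ and
$\bar v_B$ are evaluated with those masses.

We begin with the cross section. Define
\begin{equation}
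C=\max\left\{1,\frac2{(\bar v_A+\bar v_B)^2}\right\},\qquad
c_0=\frac{(\bar v_A+\bar v_B)^2}{2(1+\bar v_A^2\bar v_B^2)} .
\end{equation}
Their values are listed in Table 1. For $\pi+J/\psi$ we have $C=1$ and
$c_0>0.90$.

\medskip\noindent
{\bf (A)} {\it For any hadron and any charmonium,
\begin{equation}
\lim_{s\to\infty}\sigma(s)=\sigma_\infty,\qquad
\sigma(s)\le C\sigma_\infty,\qquad
\sigma(s')\ge c_0\,\sigma(s)\quad(s'>s).
\label{A}
\end{equation}
The cross section is nondecreasing at all energies if, in addition,}
\begin{equation}
t_A\le v_A,\qquad t_B\le v_B,\qquad
\bar v_A^2+\bar v_A\bar v_B+\bar v_B^2\ge1 .
\label{cond}
\end{equation}

Since $\mu$ is positive, it is enough to examine $K$. Above threshold,
\begin{equation}
K(z_t)=\frac{1+\beta}{\Sigma^2},\qquad
\frac{dK}{dz}=\frac{2z\,h(z)}{(z^2-\epsilon^2)^2},\qquad
h(z)=\kappa\left(z+\frac{\epsilon^2}{z}\right)-\kappa^2-\epsilon^2-\beta .
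\label{h}
\end{equation}
The function $h$ increases, because $z>\epsilon$. Hence $K$ either rises
throughout, or first falls and then rises, and in both cases it tends to
1. It follows that $K\le\max\{1,K(z_t)\}\le C$. This gives the upper
bound, and dominated convergence gives the limit.

For $z_t\le z<z'$ the ratio $K(z')/K(z)$ decreases with $\beta$, so we
may set $\beta=1$. The Cauchy--Schwarz inequality gives
$[(z'-\kappa)^2+1](1+\kappa^2)\ge z'^2$, and therefore
$K(z')\ge1/(1+\kappa^2)$. If $K(z')<K(z)$, the shape of $K$ implies
$K(z)\le K(z_t)=2/\Sigma^2$. The ratio is thus at least
$\Sigma^2/[2(1+\kappa^2)]$. This expression does not exceed 1. It
increases with $v_A$, its derivative having the sign of $1-v_Av_B^3$, and
likewise with $v_B$. Equation (\ref{vbar}) then gives the last inequality
in Eq.~(\ref{A}).

The kernel is nondecreasing exactly when $h(z_t)\ge0$, which reads
$(1+\beta)(1+\kappa)\le\Sigma^2$. By Eq.~(\ref{abbr}), $1+\beta$ is
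bilinear in $t_A$ and $t_B$. Its values at the corners of the rectangle
allowed by Eq.~(\ref{cond}) show that
$1+\beta\le\max\{1,1-\Sigma+3\kappa\}$. The last condition in
Eq.~(\ref{cond}) gives $1+\kappa\le\Sigma^2$, which settles the case
$3\kappa\le\Sigma$. Otherwise put $r=\sqrt\kappa$. From $\Sigma\ge2r$ we
have $r>2/3$, and
\begin{align}
(1-\Sigma+3\kappa)(1+\kappa)&\le(1-2r+3r^2)(1+r^2)\nonumber\\
&=4r^2-(1-r)(3r^3+r^2+r-1)\le\Sigma^2 .
\end{align}
This completes the proof of (A).

For $m=0$ the constants $C$ and $c_0$ are approached by a measure
concentrated at $\beta=1$ and $v_B=\bar v_B$. They cannot be improved
without information on the structure functions. The conditions in
Eq.~(\ref{cond}) are mild. Structure functions that obey the
Callan--Gross relation have $t_H=v_H^2\le v_H$, and so do electric dipole
transitions. The last condition holds for pions with all three charmonia,
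and for the $J/\psi$ with any hadron that has $m_0\ge1.25\,m$.

\medskip\noindent
{\bf (B)} {\it In any gas of the kind defined in Section 2,
\begin{equation}
\lim_{p\to\infty}\Gamma(p)=n\sigma_\infty,\qquad
\Gamma(p)\le Cn\sigma_\infty,\qquad
\Gamma(p')\ge c_0\,\Gamma(p)\quad(p'>p).
\label{B}
\end{equation}
The rate is nondecreasing under Eq.~(\ref{cond}). If $\int w_0\,d\mu$ is
finite, then
\begin{equation}
\Gamma=n\sigma_\infty\left[1-\frac{p_0}{p}+o\left(\frac1p\right)\right],
\qquad p_0=2\langle w_0\rangle\left\langle\frac1\omega\right\rangle,
\label{approach}
\end{equation}
where the two averages are taken over $\mu/\sigma_\infty$ and over the
gas.}

\medskip
The factor $w/(E\omega)=1-\vec p\cdot\vec k/(E\omega)$ in
Eq.~(\ref{rate}) averages to 1, and $w\to\infty$ as $p\to\infty$ for
almost all $\vec k$. The limit and the upper bound therefore follow from
(A). Monotonicity under Eq.~(\ref{cond}) follows from Eq.~(\ref{slope}).
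In general let $\sigma^*(s)=\sup_{s_1\le s}\sigma(s_1)$. This function is
nondecreasing, and so is the corresponding rate $\Gamma^*$. By (A),
$c_0\sigma^*\le\sigma\le\sigma^*$. Hence
$\Gamma(p')\ge c_0\Gamma^*(p')\ge c_0\Gamma^*(p)\ge c_0\Gamma(p)$.

To obtain Eq.~(\ref{approach}), write
\begin{equation}
E\,(n\sigma_\infty-\Gamma)=d_A\int\frac{d^3k}{(2\pi)^3}\frac f\omega
\int d\mu\;w(1-uK).
\end{equation}
The quantity $w(1-uK)$ tends to $2w_0$. Above threshold, $|\beta|\le1$
and $\kappa+\epsilon\le1$ give $1-z_t/z\le uK\le1+2/(z^2-\epsilon^2)$.
Consequently $-2w_t/\Sigma^2\le w(1-uK)\le w_t$ at all energies. Since
$w_t/w_0$ is bounded, dominated convergence applies. This proves (B).

Rates due to different species add, so (B) applies to a hadron resonance
gas species by species. The limit and the upper bound also hold for
flowing or nonequilibrium matter, by the same proof, if $n$ is replaced
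by $j^0-\vec p\cdot\vec j/E$ with $j^\mu$ the particle current.

For pions we can remove the conditions on $t_A$ and $t_B$. The kernel may
then have a dip, but the thermal average always overcomes it.

\medskip\noindent
{\bf (C)} {\it In a Bose--Einstein gas of physical pions with
$0.11\ {\rm GeV}\le T\le0.175\ {\rm GeV}$, the $J/\psi$ dissociation rate
increases strictly with $p$ for all $p\ge M$, whatever the structure
functions and the nonzero measure $\mu$.}

\medskip
We treat each channel separately. The kernel is affine in $\beta$, and
for $\beta=-1$ it increases. It suffices to consider $\beta=1$. Because
$d(uK)\ge u\,dK$, Eq.~(\ref{slope}) reduces the claim to
\begin{equation}
\int\Omega\,dK>0,\qquad \Omega(\eta)=\Lambda\tanh\eta ,
\label{goal}
\end{equation}
where $dK$ includes the jump $K(z_t)$ at the threshold rapidity $\eta_t$.

We first locate the dip. From $v_A\ge0.975$ and $v_B\ge0.557$ we have
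$\kappa\ge0.543$ and $\epsilon^2\le0.0341$. By Eq.~(\ref{h}), $K$ rises
for $z\ge(1+\kappa^2+\epsilon^2)/\kappa$. The ratio of this value to
$z_t$ decreases with $\kappa$ and is less than 1.6. By (A), the total
fall of $K$ is less than $0.1K(z_t)$. Moreover,
\begin{equation}
(1+\kappa)^2K(4z_t)\ge\frac{(4+3\kappa)^2+1}{16}>2.04,\qquad
(1+\kappa)^2K(z_t)=\frac{2}{1-\epsilon^2/(1+\kappa)^2}<2.03 ,
\end{equation}
so $K$ has regained its threshold value at $z=4z_t$. An open channel has
$\sqrt s\ge m_0+M_0$. The pion momentum in the $J/\psi$ rest frame thus
satisfies $m\sinh\eta_t>1.52$ GeV, and $\tanh\eta_t>0.995$. Hence
$z/z_t\ge0.995\,e^{\eta-\eta_t}$. The fall of $K$ ends before
$\eta_t+0.48$, and the recovery is complete before $\eta_t+1.4$.

Suppose that $y\ge\eta_t+1.4$. Differentiating $\Lambda$ gives
\begin{equation}
\partial_\eta\Lambda=m^2\sinh2\eta\left[\sinh2y\;
\partial_\eta(\Phi_-+\Phi_+)+2\cosh2y\,(\Phi_--\Phi_+)\right].
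\end{equation}
For $\eta_t\le\eta\le y$ we have $\partial_\eta\Phi_-\ge0$,
$\partial_\eta\Phi_+=-m\sinh(\eta+y)f(\omega_+)$, and
$\Phi_--\Phi_+\ge2m\sinh\eta\sinh y\,f(\omega_+)$. The bracket is at
least
\[
m f(\omega_+)\sinh2y\,\sinh\eta\,\sinh y\,(4-\coth\eta-\coth y)>0 .
\]
So $\Omega$ increases on $[\eta_t,\eta_t+1.4]$. On this interval the fall
of $K$ has a smaller weight than the subsequent rise, and the rise is at
least as large. The jump and the region beyond the interval contribute
positively. Equation (\ref{goal}) follows.

Suppose instead that $y<\eta_t+1.4$. For the Bose--Einstein distribution,
$\Phi=-T\ln(1-e^{-\omega/T})$. The function $\Phi e^{\omega/T}/T$
decreases with $\omega$, and lies between 1 and 1.33 because
$\omega/T\ge0.8$. The integral in Eq.~(\ref{slope}) therefore satisfies
\[
(\omega_+^2-\omega_-^2)\Phi_+\le
\int_{\omega_-^2}^{\omega_+^2}\Phi\,d\omega^2\le2T(\omega_-+T)\Phi_- .
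\]
For $p\ge M$ and $\eta\ge\eta_t$, the difference
$\delta=\omega_+-\omega_-=2m\sinh\eta\sinh y$ exceeds 3.04 GeV, and
$\omega_+^2-\omega_-^2\ge2\delta(\omega_-+T)$. These inequalities give
\begin{equation}
0.88<1-\frac{2T}\delta\le
\frac{\Omega}{2m^2\sinh2y\,\sinh^2\eta\;\Phi_-}\le1 .
\end{equation}
Now compare a point where $K$ falls with the threshold. The factor
$\sinh^2\eta$ has grown by less than $(1.6/0.995)^2<2.6$. By convexity of
the hyperbolic cosine, $\omega_-$ has decreased by at most
$m(\cosh1.4-\cosh0.92)<0.098$ GeV. Thus $\Phi_-$ has grown by less than
$1.33\,e^{0.098/0.11}<1.33\times2.44$. Altogether
\begin{equation}
\frac{\Omega(\eta)}{\Omega(\eta_t)}<\frac{2.6\times1.33\times2.44}{0.88}
<9.6 .
\end{equation}
The jump contributes $\Omega(\eta_t)K(z_t)$ to Eq.~(\ref{goal}), and the
fall removes less than 0.96 of this amount. This proves (C).

For massless pions the thermal average can be done explicitly. Here
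$v_A=1$ and $\epsilon=0$. We write $v=v_B$, $x_0=w_t/(MT)$, and
$E_1(x)=\int_x^\infty dx'\,e^{-x'}/x'$.

\medskip\noindent
{\bf (D)} {\it In a gas of massless pions,
\begin{gather}
\Gamma=\frac{3T^3}{\pi^2}\sum_{j=1}^\infty\frac1{j^3}\int d\mu\,
S(jx_0,y),\qquad
S(x,y)=\frac{e^{2y}\varphi(xe^{-y})-e^{-2y}\varphi(xe^{y})}{2\sinh2y},
\label{closed}\\
\varphi(x)=\left(1+\frac{1-v}{1+v}\,x\right)e^{-x}
+\frac{v^2+\beta}{(1+v)^2}\,x^2E_1(x).
\label{phi}
\end{gather}
If $\bar v_B\ge0.15$ and $T\le m_0/3$, the rate increases strictly for all
$p>0$ and any nonzero $\mu$. This covers $J/\psi$, $\chi_c$, and
$\psi'$.}

\medskip
Insert $\omega_\pm=we^{\pm y}/M$ and $\Phi=T\sum_je^{-j\omega/T}/j$ in
the first form of Eq.~(\ref{rate2}). With $\zeta=w/w_t$ this gives
Eq.~(\ref{closed}), where
\begin{equation}
\varphi(x)=x^2\int_1^\infty d\zeta\,\zeta Ke^{-x\zeta},\qquad
K=1-\frac{2v}{(1+v)\zeta}+\frac{v^2+\beta}{(1+v)^2\zeta^2}.
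\label{phiint}
\end{equation}
The integration yields Eq.~(\ref{phi}).

To prove monotonicity put $\chi(x)=\varphi(x)/x^2$ and
$Z(y)=\chi(xe^{-y})-\chi(xe^y)$, so that $S=x^2Z/(2\sinh2y)$. The sign of
$\partial_yS$ is that of $Z'\sinh2y-2Z\cosh2y$. This expression vanishes
at $y=0$ and has the derivative $(Z''-4Z)\sinh2y$. It is enough to show
that $Z''-4Z>0$. From Eq.~(\ref{phi}),
\begin{align}
(1+v)^2\left[(x\partial_x)^2-4\right]\chi
={}&\left[(1+\beta)x+2(1+v)+\frac{6v(1+v)}x\right]e^{-x}\nonumber\\
&-4(v^2+\beta)E_1(x).
\end{align}
The derivative of the right-hand side is $-\Pi(x)e^{-x}$, where
\begin{equation}
\Pi(x)=(1+\beta)x+1+2v-\beta+\frac{6v+2v^2-4\beta}{x}+\frac{6v(1+v)}{x^2}.
\end{equation}
Therefore
\begin{equation}
(1+v)^2(Z''-4Z)=\int_{x_1}^{x_2}\Pi(x')e^{-x'}dx',\qquad
x_1=xe^{-y},\quad x_2=xe^{y}.
\label{Pi}
\end{equation}
An open channel has $w_t\ge m_0M$, so $x_2>x_0\ge3$. The function $\Pi$
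increases with $v$, is affine in $\beta$, and is positive for $\beta=-1$.
Only $\beta=1$ and $v=0.15$ remain to be checked, and then
\[
\Pi(x)=2(x-1)+\frac{2.3x^2-3.055x+1.035}{x^2}.
\]
The quadratic has no real zero, so $\Pi>2(x-1)$ for all $x$. Also $\Pi>0$
for $x\le1/3$, where $1.035-3.055x>0$. With $x_3=\max\{x_1,1/3\}$, the
integral in Eq.~(\ref{Pi}) exceeds $2(x_3e^{-x_3}-x_2e^{-x_2})$. This is
nonnegative, because $xe^{-x}$ has a single maximum and
$e^{-1/3}/3>3e^{-3}\ge x_2e^{-x_2}$. This proves (D).

We turn to the nuclear modification factor. As in Ref.~\cite{JXW}, we
consider fully formed charmonia at midrapidity in longitudinally
expanding matter whose temperature falls from $T_{\rm c}=0.175$ GeV to
$0.7T_{\rm c}$. The present mechanism multiplies the nuclear modification
factor by $R(p_T)=\exp[-\int d\tau\,\Gamma(p_T,T(\tau))]$. Put
$R_\infty=\exp[-\int d\tau\,n\sigma_\infty]$.

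\medskip\noindent
{\bf (E)} {\it For the $J/\psi$ in pion matter, $R(p_T)$ decreases
strictly for $p_T\ge M$ and tends to $R_\infty>0$ from above. For massless
pions,}
\begin{equation}
R_\infty^{\,0.31}\le\frac{R(18\ {\rm GeV}/c)}{R(10\ {\rm GeV}/c)}<1 .
\label{E}
\end{equation}

The first sentence and the upper bound follow from (B), (C), and (D). For
the lower bound, note that $0\le K\le1$ for the $J/\psi$, so that
$0\le\varphi\le1$. Thus $S(x,y)$ differs from $\varphi(xe^{-y})$ by at
most $1/(e^{4y}-1)$, which is below $6\times10^{-4}$ for $p\ge10$
GeV/$c$. Between the two momenta $e^y$ grows by the factor $r=1.772$. In
Eq.~(\ref{phiint}) the weight $x^2\zeta e^{-x\zeta}$ is a probability
density on $\zeta>0$. The densities for $x$ and for $x/r$ cross once, at
$x\zeta=\xi=2r\ln r/(r-1)=2.626$. Hence
\begin{equation}
\varphi(x/r)-\varphi(x)\le(1+\xi/r)e^{-\xi/r}-(1+\xi)e^{-\xi}<0.302 .
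\end{equation}
Equation (\ref{closed}) now gives
$\Gamma(18\ {\rm GeV}/c)-\Gamma(10\ {\rm GeV}/c)\le0.31\,n\sigma_\infty$
at each temperature. Integration over $\tau$ proves (E).

To show the sizes involved, take massless pions at $0.95T_{\rm c}$. Then
$n=0.219$ fm$^{-3}$, and the $J/\psi$ rate is below
$0.022\,(\sigma_\infty/{\rm mb})$ $c$/fm at every momentum. Saturation is
slow: the inequality $4w_0\ge(\sqrt{\Delta_A}+\sqrt{\Delta_B})^2$ gives
$p_0>15$ GeV/$c$ in Eq.~(\ref{approach}).

The normalization $\sigma_\infty$ requires a model. As an illustration,
let $V=4\pi\alpha/(Q^2+m_g^2)$ and $G_H=e^{-b_HQ^2}$. Equation
(\ref{sinf}) gives
\begin{equation}
\sigma_\infty=\frac{32\pi\alpha^2}{9}\left[I(b_A)+I(b_B)-I(b_A+b_B)\right],
\qquad I(b)=b\,e^{bm_g^2}E_1(bm_g^2).
\end{equation}
We take the screening mass $m_g=0.6$ GeV of Ref.~\cite{JXW}, $b_A=1.0$
GeV$^{-2}$, and $b_B=0.7$ GeV$^{-2}$. The root-mean-square separations
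are then 0.48 fm and 0.40 fm. The bracket is $(1.110+0.935-1.391)$
GeV$^{-2}$, and $\sigma_\infty\simeq2.8\,\alpha^2$ mb, which is 1.0 mb for
$\alpha=0.6$. If $\tau T^3$ is constant and the hadronic stage lasts for
a time $L$, then $\int n\,d\tau=0.142\,L$ fm$^{-3}$. For a constant
$\sigma_\infty=1$ mb and $L=10$ fm/$c$ we get $R_\infty=0.87$. By
Eq.~(\ref{E}), $R$ then falls by less than 5\% between 10 GeV/$c$ and 18
GeV/$c$.

Finally, we compare with the instantaneous formula, Eqs.~(1) and (8) of
Ref.~\cite{JXW}. Let $\sigma_{\rm inst}$ be the cross section that it
gives for $\pi+J/\psi\to q+\bar q+c+\bar c$, summed over final spins and
colors and without the fragmentation factor. Write the potential in
momentum space as
$\frac{\vec\lambda_a}2\cdot\frac{\vec\lambda_b}2
[V(Q^2)+V_s(Q^2)\,\vec s_a\cdot\vec s_b]$.

\medskip\noindent
{\bf (F)} {\it The instantaneous formula satisfies
\begin{equation}
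\liminf_{s\to\infty}\sigma_{\rm inst}\ge\frac{\sigma_\infty}4
+\frac1{96\pi}\int_0^\infty dQ^2\,V_s^2\,(1+G_A)
\left(1-\frac{G_B}3\right),
\label{F}
\end{equation}
with $\sigma_\infty$ from Eq.~(\ref{sinf}). For the potential of
Refs.~\cite{JXW,PSXW} the right-hand side is infinite.}

\medskip
In the center-of-momentum frame the formula is
\begin{equation}
\sigma_{\rm inst}=\frac1{|\vec V_A-\vec V_B|}
\int\frac{d^3Q\,d^3k\,d^3l}{(2\pi)^9}\,2\pi\delta(E_{\rm f}-E_{\rm i})\,
|{\cal T}|^2 .
\end{equation}
Here $\vec V_A$ and $\vec V_B$ are the meson velocities, and $\vec k$ and
$\vec l$ are the relative momenta in the two final pairs. The amplitude
${\cal T}$ is the sum of four products of a potential and two wave
functions, and does not depend on $s$. On any bounded set of
$(\vec Q,\vec k,\vec l\,)$, the difference $E_{\rm f}-E_{\rm i}$ tends to
$2Q_z$ uniformly, together with its $Q_z$ derivative. Also
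$|\vec V_A-\vec V_B|\to2$. The integrand is nonnegative, and continuous
for $\vec Q\ne0$. We restrict it to a compact set with
$\vec Q_\perp\ne0$, take $s\to\infty$, and then enlarge the set. The lower
limit of $\sigma_{\rm inst}$ is thus at least
$\frac14\int d^2Q\,d^3k\,d^3l\,|{\cal T}|^2/(2\pi)^8$ at $Q_z=0$.

The color sum gives $2/9$. By Parseval's identity the central term gives
$4V^2(1-G_A)(1-G_B)$. The spin term involves the operator
$\vec O=\vec s_1e^{i\vec Q\cdot\vec r/2}-\vec s_2e^{-i\vec Q\cdot\vec r/2}$
in each meson. Its correlation $\langle O_i^\dagger O_j\rangle$ is
$\frac12(1+G_A)\delta_{ij}$ in the spin singlet, and
$\frac12(1-G_B/3)\delta_{ij}$ in the unpolarized triplet. The spin term
therefore gives $\frac34V_s^2(1+G_A)(1-G_B/3)$. The interference vanishes
because $\langle\vec s_a\rangle=0$. Collecting the factors yields
Eq.~(\ref{F}).

The second term of the spin-spin interaction in Refs.~\cite{JXW,PSXW} is
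$2/(3m_am_b)$ times the Laplacian of the Buchm\"uller--Tye Coulomb
potential. By construction \cite{BT}, that potential has the Fourier
transform $4\pi\alpha_s(Q^2)/Q^2$ at large $Q$, with the running coupling
$\alpha_s$. The first term is a Gaussian. Hence
$V_s\simeq-8\pi\alpha_s(Q^2)/(3m_qm_c)$ falls only logarithmically. Since
$G_A$ and $G_B$ tend to zero, the integral in Eq.~(\ref{F}) diverges. This
proves (F).

The conclusion is unchanged if the fragmentation factor is included at a
fixed scale, or if the color factor is normalized differently, as in
Ref.~\cite{PSXW}. Any maximum found numerically can therefore only be a
local one. The divergence comes from using a nonrelativistic spin-spin
term at momentum transfers far above the quark masses. The factor $1/4$
in the first term of Eq.~(\ref{F}) reflects the missing current-current
interaction, which doubles the amplitude for two light-like charges
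moving in opposite directions. Equation (\ref{amp}) has neither defect.

The results are exact for the mechanism of Eq.~(\ref{amp}), and are not
statements about full QCD. We have not included multiple exchange, quark
interchange near threshold, or the slow growth of cross sections caused
by gluon radiation. Statement (E) neglects the charmonium formation time
and transverse flow. The value of the rate at a given momentum still
requires a model for $\mu$ and $\beta$, and we have not recomputed the
curves of Refs.~\cite{JXW,PSXW}.

\vspace{0.5cm}
\leftline{\bf 4. Summary}
\vspace{0.5cm}

We have written the cross section for charmonium dissociation by one
color exchange as a positive superposition of an elementary kernel. The
representation holds at all energies and for any light hadron. The cross
section tends to a constant. For $\pi+J/\psi$ it stays below that
constant, and it cannot lose more than 10\% of a value that it has
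reached. The decrease at high energy that was expected for this mechanism
occurs neither in the Lorentz-invariant formula nor in the instantaneous
one.

The growth of the dissociation rate with momentum, seen before in one
model and over a finite range, has been proved for arbitrary structure
functions. It holds for the $J/\psi$ in a gas of physical pions at all
momenta above 3.1 GeV/$c$, and for $J/\psi$, $\chi_c$, and $\psi'$ at all
momenta when the pions are massless. The rate tends to $n\sigma_\infty$.
For fully formed $J/\psi$ mesons in longitudinally expanding pion matter,
the resulting factor in the nuclear modification factor decreases to a
positive limit. Under these conditions the observed rise at the largest
$p_T$ must come from other effects.

\begin{table}[htbp]
\centering
\caption{Constants in Eqs.~(\ref{A}) and (\ref{B}) for collisions with
physical pions, for which $\bar v_A\ge0.975$. The values of $\bar v_B$ and
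$c_0$ are rounded down, and those of $C$ are rounded up.}
\vspace{0.2cm}
\begin{tabular}{lllll}
\hline
Charmonium & $M$ (GeV) & $\bar v_B$ & $C$ & $c_0$\\
\hline
$J/\psi$    & 3.097 & 0.557 & 1    & 0.90\\
$\chi_{c2}$ & 3.556 & 0.301 & 1.23 & 0.74\\
$\psi'$     & 3.686 & 0.153 & 1.58 & 0.62\\
\hline
\end{tabular}
\end{table}

\end{document}
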